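# Adaptive quantum metrology of electric and magnetic dipole moments: exact limits and a threshold for feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-level probe of electric and magnetic dipole moments can be driven, weakly measured and corrected while it precesses. We study the precision allowed by all such protocols, for a probe with no quantum memory that depolarizes at rate $\gamma$ during a time $T$. For orthogonal fields and $e^{2\gamma T}+2\gamma T\le2$ we solve the joint estimation problem exactly: the attainable Fisher information matrices are the positive semidefinite ones with trace at most $T^2e^{-2\gamma T}$. The threshold is sharp, since beyond it one intermediate weak measurement lowers the error for every positive definite weight matrix. At all times the trace is at most $8T/(27\gamma)$, which is 4.5 times below the channel-extension bound. At long times, alternating weak measurements reach 84% of this value. They exceed the best Ramsey rate by 36% and outperform every pair of separate experiments. Finally, parallel fields with reversal are optimal among all field geometries when $2\gamma T\le e^{-2\gamma T}$.

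## I. Introduction

Searches for a permanent electric dipole moment (EDM) and calibrations of a magnetic dipole moment (MDM) both infer a coupling constant from the precession of a two-level system. Cavazzoni, Bordone and Paris [1] treated the two moments as a single estimation problem and computed its quantum Fisher information (QFI) matrix. They found that parallel fields give a singular, or sloppy, model, that orthogonal fields allow joint estimation, and that depolarization makes the precision peak at a finite time. Their dynamical limits concern a probe that is prepared, left alone and measured once.

More can be done with the same probe. Cancelling the known part of the Hamiltonian restores the quadratic growth of the noiseless QFI [2,3]. Repeated Ramsey runs yield Fisher information at the rate $1/(2e\gamma)$ [4], and under energy relaxation a continuous drive improves on this rate [5]. For multilevel relaxation, weak measurements with feedback attain the ultimate rate [6].

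Upper bounds are best understood when noiseless ancillas are available. Channel-extension methods cover one parameter [7–9] and several [10], and optimal multiparameter strategies can be expressed through conic or semidefinite programs [11,12]. Neutrons and molecules in EDM experiments carry no such ancilla. For restricted control, Zhou [13] derived scaling laws that exclude intermediate measurements and named measurement with feed-forward as an open direction. The closest work in method is that of Santos and Nimmrichter [14]. They bound the single-parameter QFI under classical feedback by following its increments together with those of the Wigner–Yanase information. To our knowledge, no exact joint limit is known for a noisy qubit with arbitrary measurements and feedback.

The aim of this work is to provide one. Let $\mathcal F$ be the Fisher information matrix of the whole measurement record for the Zeeman and Stark frequencies. For orthogonal fields we prove that

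$$
\operatorname{Tr}\mathcal F\le T^2e^{-2\gamma T}\ \text{ for every protocol}
\quad\Longleftrightarrow\quad
e^{2\gamma T}+2\gamma T\le 2 , \tag{1}
$$

and that the bound is attained. At long times we do not find the exact optimum, but we confine it within a factor 1.2, as Table I shows.

| Long-time rate, in units of $1/\gamma$ | Repeated Ramsey | Protocol given here | Upper bound given here | Channel-extension bound |
|---|---|---|---|---|
| Both moments, $\operatorname{Tr}\mathcal F/T$ | $0.184$ | $0.2502$ | $8/27\approx0.296$ | $4/3$ |
| One moment, $\mathcal F_{nn}/T$ | $0.184$ | $0.2087$ | $1/4$ | $2/3$ |

*Table I. The first row refers to orthogonal fields. The last column also holds with ancillas. It is the continuous-time limit [8] of the bound $2\eta^2/[(1-\eta)(1+2\eta)]$ per use and per phase for a depolarizing channel with contraction $\eta$ [7].*

The paper is organized as follows. Section II defines the model and the protocols. Section III recalls the estimation tools and bounds the information gained in one measurement. Section IV derives the limits and the protocols, and Sec. V applies them to dipole experiments. Section VI concludes, and the Appendix verifies the auxiliary inequalities.

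## II. Dipole Moments

### A. Dynamics of dipole moments

Let the magnetic and electric fields have known strengths $B,E$ and unit directions $\hat a_1,\hat a_2$. We estimate the moments $\mu,d$ through the frequencies $\boldsymbol\lambda=(2\mu B,\,2dE)$. With $\hbar=1$, the dynamics is

$$
\mathcal H=\tfrac12(\lambda_1\hat a_1+\lambda_2\hat a_2)\cdot\vec\sigma+\mathcal H_c,
\qquad
\dot\rho=-i[\mathcal H,\rho]+\frac\gamma4\sum_{i=1}^3(\sigma_i\rho\sigma_i-\rho). \tag{2}
$$

This is the model of Ref. [1] with a calibrated control Hamiltonian $\mathcal H_c$ added. The *parallel* configuration has $\hat a_1=\hat a_2=\hat z$, and the *orthogonal* one has $\hat a_1=\hat x$, $\hat a_2=\hat z$. We write

$$
\rho=\tfrac12(\mathbb I+\vec b\cdot\vec\sigma),\qquad r=|\vec b|,\qquad \epsilon=1-r^2 .
$$

### B. Adaptive protocols

Estimation is local, around a working point $\boldsymbol\lambda_0$. A *protocol* prepares the qubit in any state and applies finitely many instantaneous instruments during $[0,T]$. An instrument is a measurement with finitely many outcomes that returns a qubit. Pulses, resets, coin tosses, and weak or projective measurements are all instruments.

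The instruments, their times and the piecewise continuous $\mathcal H_c$ may depend on $\boldsymbol\lambda_0$ and on all earlier outcomes. There is no cap on the number of steps or on the control strength. The only memory besides the probe is the classical record.

For upper bounds we may assume that each outcome has a single Kraus operator, since revealing the Kraus index cannot lower the Fisher information. We merge simultaneous instruments and absorb those at $t=0$ into the preparation. For $\gamma>0$, every remaining instrument then acts on a state of full rank.

## III. Local Quantum Estimation Theory

The record has Fisher matrix $\mathcal F_{nm}=\sum\partial_np\,\partial_mp/p$, where the sum runs over records with probability $p>0$. For $M$ repetitions, locally unbiased estimators have covariance $V\ge\mathcal F^{-1}/M$, and equality is attainable. For a weight matrix $W>0$, the Cauchy–Schwarz inequality gives

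$$
\operatorname{Tr}[WV]\ \ge\ \frac{\operatorname{Tr}[W\mathcal F^{-1}]}{M}\ \ge\ \frac{(\operatorname{Tr}\sqrt W)^2}{M\operatorname{Tr}\mathcal F}, \tag{3}
$$

with equality in the last step when $\mathcal F\propto\sqrt W$.

By the chain rule, $\mathcal F$ is the expected sum of the Fisher matrices $f$ of the single instruments, each conditioned on the earlier outcomes. For the same reason, our bounds per probe remain valid when later probes are adapted to the results of earlier ones.

Consider the state conditioned on a partial record. For a direction $\xi\in\mathbb R^2$, let $\vec v=\partial_\xi\vec b$. Let $v_\parallel$ be its component along $\vec b$ and $v_\perp$ the length of the remainder. If $\vec b=0$, any axis may be used. The QFI matrix $\mathcal I$ [15] and the right-logarithmic-derivative information $\mathcal R$ are

$$
\xi^T\mathcal I\,\xi=v_\perp^2+\frac{v_\parallel^2}{\epsilon},
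\qquad
\mathcal R=\operatorname{Tr}[\partial_\xi\rho\,\rho^{-1}\partial_\xi\rho]=\frac{v_\perp^2+v_\parallel^2}{\epsilon}. \tag{4}
$$

We denote the largest eigenvalue of $\mathcal I$ by $q^2$. For a pure state that does not depend on $\boldsymbol\lambda$, we set $\mathcal I$, $\mathcal R$ and $q^2/\epsilon$ to zero.

We now bound the information that an instrument $\{K_k\}$ gains from a full-rank state. Define

$$
X_n=\rho^{-1/2}\,\partial_n\rho\,\rho^{-1/2},
$$

and let $\vec u_n\cdot\vec\sigma$ be its traceless part. In the eigenbasis of $\rho$, the matrix $X_\xi=\sum_n\xi_nX_n$ has diagonal entries $\pm v_\parallel/(1\pm r)$ and off-diagonal modulus $v_\perp/\sqrt\epsilon$. Hence $|\vec u_\xi|^2=v_\perp^2/\epsilon+v_\parallel^2/\epsilon^2$, that is,

$$
\vec u_n\cdot\vec u_m=\mathcal I_{nm}/\epsilon . \tag{5}
$$

Outcome $k$ has probability $p_k$ and leaves the state $\rho_k=K_k\rho K_k^\dagger/p_k$. If $K_k$ is invertible, then

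$$
\rho_k^{-1}\partial_\xi\rho_k=(K_k^\dagger)^{-1}(\rho^{-1}\partial_\xi\rho)K_k^\dagger-(\partial_\xi\ln p_k)\,\mathbb I .
$$

The eigenvalue gap $2|\vec u_\xi|$ of $\rho^{-1}\partial_\xi\rho$ is therefore unchanged. If $K_k$ has rank one, $\rho_k$ is pure and independent of $\boldsymbol\lambda$. In both cases

$$
\mathcal I_k=\frac{\epsilon_k}{\epsilon}\,\mathcal I,
\qquad
\frac{q_k^2}{\epsilon_k}\le\frac{q^2}{\epsilon}. \tag{6}
$$

Next we use the standard decomposition [16]

$$
\rho=\sum_kp_kG_k,\qquad
G_k=\frac{\rho^{1/2}K_k^\dagger K_k\,\rho^{1/2}}{p_k}=\tfrac12(\mathbb I+\vec g_k\cdot\vec\sigma).
$$

The states $G_k$ and $\rho_k$ have the same spectrum, so $|\vec g_k|^2=1-\epsilon_k$. Since $\operatorname{Tr}[\rho X_n]=0$,

$$
\partial_n\ln p_k=\operatorname{Tr}[G_kX_n]=\vec u_n\cdot(\vec g_k-\vec b).
$$

Using $\sum_kp_k\vec g_k=\vec b$ with Eqs. (5) and (6), we obtain

$$
\operatorname{Tr}f\le\frac{q^2}{\epsilon}\sum_kp_k|\vec g_k-\vec b|^2
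=\frac{q^2}{\epsilon}\Big(\epsilon-\sum_kp_k\epsilon_k\Big)
=q^2-\sum_kp_kq_k^2 . \tag{7}
$$

The information gained on both parameters is thus paid for by a single eigenvalue of the QFI. For a destructive measurement, Eq. (7) also follows from the Gill–Massar inequality [17].

For a single parameter we also need

$$
f\le\mathcal R-\sum_kp_k\mathcal R_k , \tag{8}
$$

which is an instance of the information–disturbance relation of Ref. [18]. To verify it, note that $\mathcal R_k\le\operatorname{Tr}[G_kX^2]-(\operatorname{Tr}[G_kX])^2$. This is an equality for invertible $K_k$, by substitution, and the left side vanishes for rank one. Averaging over $k$ gives Eq. (8), because $\operatorname{Tr}[\rho X^2]=\mathcal R$.

## IV. Results and Discussion

We set $\gamma=1$ in the derivations and restore it in the results.

### A. Upper Bounds for Adaptive Protocols

Between instruments, we work in the frame that rotates with $\mathcal H$ at $\boldsymbol\lambda_0$. The noise is unchanged in this frame, and

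$$
\dot{\vec b}=-\vec b,\qquad \dot{\vec v}=-\vec v+\vec a(t)\times\vec b,\qquad \dot\epsilon=2r^2 . \tag{9}
$$

Here $\vec a(t)$ is a rotated copy of $\xi_1\hat a_1+\xi_2\hat a_2$. It has unit length for a single parameter. For orthogonal fields, it has unit length for every unit vector $\xi$.

The driving term is perpendicular to the fixed direction of $\vec b$. Thus $v_\parallel$ decays as $e^{-t}$, and $\dot v_\perp\le r-v_\perp$. Since $\epsilon$ does not decrease, the triangle inequality in the norm (4) gives, for orthogonal fields,

$$
q(t+h)\le e^{-h}\,[\,q(t)+h\,r(t)\,].
$$

Both $v_\perp$ and $q$ are locally Lipschitz between instruments. Each therefore satisfies $\dot z\le r-z$ almost everywhere.

Consider $C^1$ weights $\alpha(t),\beta(t)\ge0$ on $(0,T]$, with $t\alpha$ and $\beta$ bounded, and a constant $c>0$. We call them *admissible* if, for all $t$ and all $\epsilon\in[0,1]$,

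$$
P(\epsilon):=cD-(1-\epsilon)N^2\ge0,\qquad
N=\alpha\epsilon+\beta,\qquad
D=(2\alpha-\dot\alpha)\epsilon^2-\dot\beta\epsilon+2\beta . \tag{10}
$$

For $z\ge0$ with $\dot z\le r-z$, put $w=z/\epsilon$. Differentiation gives

$$
\frac{d}{dt}\Big[\Big(\alpha+\frac\beta\epsilon\Big)z^2\Big]
\le2wrN-w^2D
\le2wrN-\frac{(wrN)^2}{c}\le c . \tag{11}
$$

For admissible weights, this leads to two criteria.

**(J) Joint estimation.** If the fields are orthogonal and $\alpha\ge1$, every protocol has $\operatorname{Tr}\mathcal F\le cT$.

**(S) Single moment.** If $\alpha+\beta\ge1$ and $e^{-2t}(\alpha+\beta)$ is nonincreasing, every protocol has $\mathcal F_{nn}\le cT$. This holds for arbitrary field directions, even when they depend on time and on the record.

To prove (J), follow $U=\alpha q^2+\beta q^2/\epsilon$ along each record. Pure states occur only initially or after a rank-one outcome, and at these moments $\vec v=0$. A time $h$ later, $q\le h$ and $\epsilon\ge1-e^{-2h}$. Hence $U$ starts continuously from zero at these moments, including $t=0$.

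By Eq. (11), $U$ grows by at most $cT$ during all the free evolution. By Eqs. (6) and (7), its conditional mean drops by at least $\operatorname{Tr}f$ at each instrument. The chain rule then gives

$$
0\le\mathbb E\,U(T)\le cT-\operatorname{Tr}\mathcal F .
$$

To prove (S), fix the other parameter and follow

$$
U=\alpha\mathcal I+\beta\mathcal R=\Big(\alpha+\frac\beta\epsilon\Big)v_\perp^2+(\alpha+\beta)\frac{v_\parallel^2}{\epsilon}.
$$

Between instruments the first term obeys Eq. (11), and the second does not increase. At an instrument, Eqs. (7) and (8) give a mean drop of at least $(\alpha+\beta)f\ge f$. The same summation applies.

For short times we use the weights

$$
c=Te^{-2T},\qquad
\alpha=\frac Tt\,e^{-2\tau}\,[1-\tau\phi(t)],\qquad
\beta=c\,\tau\phi(t)^2, \tag{12}
$$

where $\tau=T-t$ and $\phi(t)=(e^{2t}-1)/t$. The Appendix establishes the following facts.

| Weights | Range of $T$ | Admissible, and meet the conditions of |
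|---|---|---|
| Eq. (12) | $e^{2T}+2T\le2$ | (J) |
| Eq. (12) | $2T\le e^{-2T}$ | (S) |
| $\alpha=1,\ \beta=\frac19,\ c=\frac8{27}$ | all | (J) |
| $\alpha=\frac34,\ \beta=\frac14,\ c=\frac14$ | all | (S) |

*Table II. Weights used in the upper bounds.*

The first two ranges end at $\gamma T_*\approx0.2214$ and $\gamma T_1\approx0.2836$, respectively.

### B. Weak Measurement with Feedback

All our protocols choose $\mathcal H_c$ to cancel the Hamiltonian at $\boldsymbol\lambda_0$, as in Refs. [2,3], and keep $\vec b$ along $\hat y$. Define

$$
\hat n_j=\hat a_j\times\hat y,\qquad x_j=\hat n_j\cdot\partial_j\vec b .
$$

Free evolution for a time $h$ acts as

$$
r\mapsto\eta r,\qquad x_j\mapsto\eta\,(x_j+hr),\qquad\eta=e^{-h}. \tag{13}
$$

A *Ramsey run* starts at $\vec b=\hat y$ and ends with a projective measurement perpendicular to $\hat y$.

A *weak step* along $\hat n\perp\hat y$ has Kraus operators $K_\pm=\sqrt{(\mathbb I\pm\kappa\,\hat n\cdot\vec\sigma)/2}$. It is followed by the rotation in the plane of $\hat n$ and $\hat y$ that returns $\vec b$ to $\hat y$. This step is known from rapid purification and state stabilization [19,20]. With $s=\sqrt{1-\kappa^2}$, the measurement gives

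$$
p_\pm=\frac{1\pm\kappa b_n}{2},\qquad b_n\mapsto\frac{b_n\pm\kappa}{1\pm\kappa b_n},
$$

and multiplies the other Bloch components by $s/(1\pm\kappa b_n)$.

At the working point $b_n=0$, so the two outcomes are equally likely and the information gained is $(1-s^2)v_n^2$. Differentiating the update gives $v_n\mapsto s^2v_n$ and $v_y\mapsto s(v_y\mp\kappa rv_n)$, while the third component $v_o$ is multiplied by $s$. The feedback rotates $(sr\hat n\mp\kappa\hat y)/r'$ into $\hat n$, where $r'$ is the new Bloch length. The complete step is therefore

$$
r'^2=1-s^2(1-r^2),\qquad
v_n\mapsto\frac{s\,(rv_n\mp\kappa v_y)}{r'},\qquad
v_o\mapsto sv_o . \tag{14}
$$

On average, the measured component is multiplied by $sr/r'$.

In a periodic protocol we make one weak step after each interval $h$. We start from the Bloch length $r_0$ given by

$$
r_0^2=\frac{1-s^2}{1-s^2\eta^2}. \tag{15}
$$

Every step restores this length, so that $r/r'=\eta$.

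### C. Parallel Dipole Moments Configuration

With fixed parallel fields only $\lambda_1+\lambda_2$ affects the probe [1]. We therefore consider one moment with the other known, and write $\Sigma_1(T)=\sup\mathcal F_{nn}$, the supremum over all protocols.

*Short Time Evolution –* By Eq. (13), a Ramsey run attains $\mathcal F_{nn}=T^2e^{-2T}$. Criterion (S) with the weights (12) gives the matching upper bound. Hence

$$
\boxed{\ \Sigma_1(T)=T^2e^{-2\gamma T}\qquad\text{for }\ 2\gamma T\le e^{-2\gamma T}.\ } \tag{16}
$$

*Long Time Evolution –* Apply periodic weak steps along $\hat z\times\hat y$. The mean of $x_n$ just before a step obeys $\bar x\mapsto s\eta^2\bar x+\eta hr_0$, and converges geometrically to $\eta hr_0/(1-s\eta^2)$. By Jensen's inequality, each step yields at least $(1-s^2)\bar x^2$. The asymptotic rate is thus at least

$$
\frac{h\eta^2(1-s^2)^2}{(1-s^2\eta^2)(1-s\eta^2)^2}.
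$$

For $\eta^2=1/2$ and $s=1/3$ this equals $\frac{128}{425}\ln2>0.2087$. Together with the last row of Table II,

$$
\boxed{\ 0.2087\,\frac T\gamma-O(\gamma^{-2})\ \le\ \Sigma_1(T)\ \le\ \frac{T}{4\gamma}.\ } \tag{17}
$$

The correction term is independent of $T$.

### D. Orthogonal Dipole Moments Configuration

Let $\Sigma_\perp(T)=\sup\operatorname{Tr}\mathcal F$. Given any protocol, we can rotate all its operations by $\pi/2$ about $\hat y$, except for the term that cancels the Hamiltonian. This exchanges $\mathcal F_{11}$ with $\mathcal F_{22}$ and reverses the sign of $\mathcal F_{12}$. A recorded fair coin that selects between the two versions gives the matrix $\frac12(\operatorname{Tr}\mathcal F)\,\mathbb I$. By Eq. (3), the optimal total error at every $T$ is

$$
\inf\operatorname{Tr}V=\frac{4}{M\,\Sigma_\perp(T)} . \tag{18}
$$

*Short Time Evolution –* A Ramsey run read out along $\xi_1\hat n_1+\xi_2\hat n_2$, with $|\xi|=1$, has $\mathcal F=T^2e^{-2T}\xi\xi^T$. Mixing such runs with the trivial measurement produces every positive semidefinite matrix of trace at most $T^2e^{-2T}$. Criterion (J) with the weights (12) excludes all other matrices. This is our main result:

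$$
\boxed{\begin{gathered}
\text{For } e^{2\gamma T}+2\gamma T\le2,\text{ the attainable Fisher matrices are exactly}\\
\{\mathcal F\ge0:\ \operatorname{Tr}\mathcal F\le T^2e^{-2\gamma T}\},\\
\text{and}\quad\min\operatorname{Tr}[WV]=\frac{(\operatorname{Tr}\sqrt W)^2\,e^{2\gamma T}}{MT^2}\quad\text{for every }W>0 .
\end{gathered}} \tag{19}
$$

The result also holds for $\gamma=0$, at every $T$. Indeed, for a fixed protocol, the contribution to $\operatorname{Tr}\mathcal F$ of each record with positive noiseless probability is continuous as $\gamma\to0$, and the other contributions are nonnegative.

*Sharpness of the Threshold –* Start from $\vec b=\hat y$, make one weak step along $\hat n_1$ at time $t$, and measure projectively along $\hat n_2$ at time $T=t+\tau$. With $r=e^{-t}$, Eqs. (13) and (14) give

$$
\operatorname{Tr}\mathcal F\ge\Phi(s)=(1-s^2)t^2r^2+e^{-2\tau}\Big[\,str+\tau\sqrt{1-s^2(1-r^2)}\,\Big]^2 . \tag{20}
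$$

At $s=1$ the weak step does nothing, and

$$
\Phi(1)=T^2e^{-2T},\qquad\Phi'(1)=2t^2r^2\,(\alpha-1),
$$

where $\alpha$ is the same function that appears in Eq. (12). For small $\tau$,

$$
\alpha=1+\frac{2-2T-e^{2T}}{T}\,\tau+O(\tau^2).
$$

If $T>T_*$, then $\alpha<1$ for small $\tau>0$, and a value of $s$ slightly below one gives $\Phi(s)>T^2e^{-2T}$. This completes the proof of Eq. (1).

The gain extends to every $W>0$. The optimal Ramsey matrix $T^2e^{-2T}\sqrt W/\operatorname{Tr}\sqrt W$ is positive definite. It can therefore be realized by a mixture that gives positive probability to the isotropic Ramsey scheme. Replacing that part by the isotropic version of the protocol (20) adds a positive multiple of $\mathbb I$ to $\mathcal F$, which strictly lowers $\operatorname{Tr}[W\mathcal F^{-1}]$.

Dividing $T>T_*$ into several Ramsey runs does not maximize the trace either. A run longer than $T_*$ can be improved as above. Two runs of length at most $T_*$ are improved by merging them, because $te^{-2t}$ increases on $[0,1/2]$ and $2T_*<1/2$.

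*Long Time Evolution –* Let the periodic weak steps alternate between $\hat n_1$ and $\hat n_2$. By Eq. (14), the mean of $x_j$ is multiplied by $s\eta$ at its own step and by $s$ at the other step. Just before its own step it therefore obeys

$$
\bar x\mapsto s^2\eta^3\,\bar x+\eta hr_0(1+s\eta).
$$

The convergence to the fixed point is geometric, and every step adds at least $(1-s^2)\bar x^2$ to $\operatorname{Tr}\mathcal F$. The asymptotic rate is thus at least

$$
\frac{h\eta^2(1-s^2)^2(1+s\eta)}{(1-s\eta)(1-s^2\eta^3)^2}.
$$

For $\eta=3/4$ and $s=1/2$ this equals $\frac{228096}{262205}\ln\frac43>0.2502$. Together with the third row of Table II,

$$
\boxed{\ 0.2502\,\frac T\gamma-O(\gamma^{-2})\ \le\ \Sigma_\perp(T)\ \le\ \frac{8T}{27\gamma}.\ } \tag{21}
$$

By Eq. (18), the optimal $\operatorname{Tr}V$ lies asymptotically between $13.5$ and $15.99$, in units of $\gamma/(MT)$. Repeated Ramsey runs give $8e\approx21.7$.

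## V. Fundamental Implications

### A. Joint Estimation with Orthogonal Fields

In our coordinates, the uncontrolled probe of Ref. [1] has QFI eigenvalues

$$
t^2e^{-2\gamma t}\qquad\text{and}\qquad e^{-2\gamma t}\,\frac{\sin^2(|\boldsymbol\lambda|t)}{|\boldsymbol\lambda|^2}.
$$

Its error $\operatorname{Tr}V$ never falls below $|\boldsymbol\lambda|^2/M$. The known cancellation of the Hamiltonian removes this floor. Equations (19) and (21) determine how much further any protocol on the same probe can go.

For the relative errors considered in Ref. [1], Eq. (3) becomes

$$
\frac{\operatorname{Var}\mu}{\mu^2}+\frac{\operatorname{Var}d}{d^2}\ \ge\ \frac{1}{4M\,\Sigma_\perp(T)}\left(\frac1{|\mu B|}+\frac1{|dE|}\right)^2 . \tag{22}
$$

For $T\le T_*$ this bound is attained, with $\Sigma_\perp=T^2e^{-2\gamma T}$. It then gives the exact number of probes needed for a prescribed local precision.

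### B. Joint and Separate Experiments

For $T\le T_*$ we have $\Sigma_\perp=\Sigma_1$. The two moments are then maximally incompatible: no protocol improves on devoting some probes to $\mu$ and the rest to $d$. Without noise, this is true at all times.

Noise changes the conclusion. Equations (16) and (20) give $\Sigma_\perp>\Sigma_1$ for $T_*<T\le T_1$. Equations (17) and (21) give the same strict inequality for all sufficiently large $T$, because $0.2502>1/4$. Alternating weak measurements therefore outperform any division of the time between two single-moment experiments, even when both use optimal feedback.

### C. Electric Dipole Moment Searches

Criterion (S) holds for every field geometry. It gives

$$
\operatorname{Var}d\ge\frac{e^{2\gamma T}}{4ME^2T^2}\quad(T\le T_1),
\qquad
\operatorname{Var}d\ge\frac{\gamma}{ME^2T}\quad(\text{all }T), \tag{23}
$$

and the same bounds for $\mu$ with $B$ in place of $E$. The first expression is the usual Ramsey shot-noise formula with visibility $e^{-\gamma T}$. Within the depolarizing model, no measurement or feedback improves on it as long as this visibility exceeds $0.754$.

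Now take parallel fields and reverse $\vec E$ in half of the runs, as EDM experiments do [21]. The Ramsey matrices $T^2e^{-2\gamma T}(1,\pm1)^T(1,\pm1)$ average to $T^2e^{-2\gamma T}\,\mathbb I$. For $T\le T_1$, both single-moment bounds are thus attained at once. This scheme minimizes both variances among all protocols and all field geometries.

For $T\le T_*$, its total error $\operatorname{Tr}V$ is exactly half of the best value with orthogonal fields. At long times, reversal applied to the protocol of Eq. (17) gives a trace rate above $0.417/\gamma$, which exceeds the orthogonal upper bound $8/(27\gamma)$. The advantage of orthogonal fields found in Ref. [1] therefore relies on keeping the fields fixed.

## VI. Conclusions

We have bounded the precision of dipole estimation with a depolarizing two-level probe over all controls, intermediate measurements and classical feedback. The argument rests on two properties of a qubit. No measurement outcome increases the ratio of the QFI to the impurity $\epsilon$, and the total information gained is limited by the drop in the largest QFI eigenvalue.

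For orthogonal fields this gives the complete set of attainable Fisher matrices up to the time defined by $e^{2\gamma T}+2\gamma T=2$. Intermediate measurements become useful exactly at that time. At long times they raise the joint information rate by at least 36% over Ramsey runs, and no protocol exceeds our rate by more than 19%.

The exact optimum beyond the threshold remains open. Our results are local and assume calibrated, instantaneous operations. They do not cover entangled probes or quantum memories, nor the equilibrium probes treated in Refs. [1,22].

## Appendix: Additional Material

We verify the entries of Table II, with $\gamma=1$.

### 1. Constant Weights

For $(\alpha,\beta,c)=(1,\frac19,\frac8{27})$, Eq. (10) reads

$$
P=\tfrac{16}{27}\big(\epsilon^2+\tfrac19\big)-(1-\epsilon)\big(\epsilon+\tfrac19\big)^2=\big(\epsilon-\tfrac13\big)^2\big(\epsilon+\tfrac{13}{27}\big).
$$

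For $(\alpha,\beta,c)=(\frac34,\frac14,\frac14)$, it reads

$$
16P=6\epsilon^2+2-(1-\epsilon)(3\epsilon+1)^2=(3\epsilon-1)^2(\epsilon+1).
$$

Both are nonnegative on $[0,1]$. The remaining conditions of (J) and (S), respectively, are immediate.

### 2. Admissibility of the Short-Time Weights

Assume $T\le1/3$, which covers both short-time ranges. Write the weights (12) as $\alpha=c\tilde\alpha$ and $\beta=c\tilde\beta$, where

$$
\tilde\alpha=\frac{e^{2t}(1-\tau\phi)}{t},\qquad\tilde\beta=\tau\phi^2 .
$$

Since $\phi(t)=2\int_0^1e^{2ty}dy\le2e^{2t}$ and $ye^{-y}\le1/e$, we have

$$
\tau\phi\le e^{2T-1}<1,\qquad0\le\tilde\beta\le e^{4T-1}<2 . \tag{A1}
$$

Thus $\alpha>0$ and $\beta\ge0$, and both $t\alpha$ and $\beta$ are bounded.

Put $\tilde N=N/c$ and $\tilde D=D/c$. Let $\epsilon_t=1-e^{-2t}=t\phi e^{-2t}$ be the impurity in a Ramsey run. We show that $\epsilon_t$ is a double root of $P$. The definitions give

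$$
\tilde\alpha\epsilon_t=\phi(1-\tau\phi),\qquad
\tilde N(\epsilon_t)=\phi,\qquad
\epsilon_t\dot\phi=2\phi-\phi^2e^{-2t}.
$$

Differentiating the middle identity in time yields $\dot{\tilde\alpha}\epsilon_t+\dot{\tilde\beta}=\dot\phi-2\tilde\alpha(1-\epsilon_t)$. Therefore

$$
\tilde D(\epsilon_t)=2\phi-\epsilon_t\dot\phi=\phi^2e^{-2t}=(1-\epsilon_t)\,\tilde N(\epsilon_t)^2 ,
$$

so $P(\epsilon_t)=0$.

For the derivative in $\epsilon$, use

$$
\epsilon\,\partial_\epsilon\tilde D=2\tilde D+\dot{\tilde\beta}\epsilon-4\tilde\beta,
\qquad
\dot{\tilde\beta}\epsilon_t=-\phi^2\epsilon_t+4\tilde\beta-2\tau\phi^3e^{-2t}.
$$

At $\epsilon=\epsilon_t$ these give

$$
\epsilon\,\partial_\epsilon\tilde D=2\phi^2(1-\tau\phi)e^{-2t}-\phi^2\epsilon_t=\epsilon\,\partial_\epsilon\big[(1-\epsilon)\tilde N^2\big],
$$

so $P'(\epsilon_t)=0$.

The cubic $P/c^2$ has leading coefficient $\tilde\alpha^2$ and constant term $\tilde\beta(2-\tilde\beta)$. Hence

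$$
P(\epsilon)=c^2(\epsilon-\epsilon_t)^2\left[\tilde\alpha^2\epsilon+\frac{\tilde\beta(2-\tilde\beta)}{\epsilon_t^2}\right],
$$

which is nonnegative on $[0,1]$ by Eq. (A1).

### 3. Condition for Joint Estimation

The inequality $e^{2T}+2T\le2$ is equivalent to $2+\phi(T)\le1/T$. Since $\phi$ is increasing and $\tau\phi(t)<1$,

$$
e^{-2\tau}[1-\tau\phi(t)]\ge(1-2\tau)[1-\tau\phi(t)]\ge1-\tau[2+\phi(T)]\ge\frac tT .
$$

Thus $\alpha\ge1$.

### 4. Conditions for a Single Moment

Let $\psi(t)=e^{-2t}\phi(t)=2\int_0^1e^{-2ty}dy$. Then

$$
e^{-2t}(\alpha+\beta)=c\,\frac{1-\tau\psi}{t}.
$$

We have $\dot\psi\le0$ and $\psi-t\dot\psi=2\int_0^1(1+2ty)e^{-2ty}dy\le2$. It follows that

$$
t^2\frac{d}{dt}\,\frac{1-\tau\psi}{t}=T\psi-t\tau\dot\psi-1\le T(\psi-t\dot\psi)-1\le2T-1<0 ,
$$

which is the required monotonicity.

Finally, substituting $e^{2\tau}=1+\tau\phi(\tau)$ shows that $\alpha+\beta\ge1$ whenever

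$$
g(t):=T\psi(t)+t\,\phi(T-t)\le1 .
$$

The integral representations give $\dot\psi\ge-2$, $\phi\ge2$ and $\dot\phi\le2\phi$. Therefore

$$
\dot g\ge-2T+2(1-2T)\ge0\qquad\text{for }T\le\tfrac13 .
$$

Consequently $g(t)\le g(T)=1-e^{-2T}+2T$, which is at most one when $2T\le e^{-2T}$.
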